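\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thry}{Theorem}[section]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{co}[thry]{Corollary}
\newtheorem{lm}[thry]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[thry]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ind}{\mathrm{ind}}
\newenvironment{pf}{\par\smallskip\noindent{\bf Proof: }}{\qed\par\medskip}

\begin{document}

\title[The cohomotopy invariant jump formula]
{A short proof of the universal cohomotopy invariant jump formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okonek and Teleman attached a cohomotopy invariant to certain
$S^1$-equivariant non-linear maps between Hilbert bundles, and determined
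how it depends on the perturbation which removes the fixed zeros. We derive
their universal jump formula, together with their formula for the boundary
of the universal perturbation, from one explicit homotopy. To obtain it we
scale the complex variable and the perturbation independently, and turn a
segment about a corner of the resulting square of parameters. The homotopy
exists before any stabilization and requires only continuity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
This note gives an elementary proof of the theorem named in the title of the
article \cite{OT2} by Okonek and Teleman.

The theorem concerns $S^1$-equivariant maps $\mu$ between Hilbert bundles over
a compact base $B$, the model being the Seiberg-Witten map over the Picard
torus of a 4-manifold. The complex part of the linearization of $\mu$ has an
index $x\in K(B)$. On the fixed point set $\mu$ is a linear embedding, whose
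cokernel $H$ has finite dimension $b$. Adding a small nowhere vanishing map
$\kappa:B\to H$ removes the fixed zeros, and the perturbed map has an
invariant $\{\mu_\kappa\}$ in a cohomotopy group $\alpha^{b-1}(x)$. One can
also use all constant perturbations of a given length at once. This family is
the {\it universal perturbation} $\tilde\mu$. The theorem states that
$$
\partial_x\{\tilde\mu\}=\gamma(x)\ ,\qquad
\{\mu_{\kappa_1}\}-\{\mu_{\kappa_0}\}=d(\kappa_0,\kappa_1)\cdot\gamma(x)\ ,
$$
where $\partial_x$ is a connecting morphism, $\gamma(x)$ is the cohomotopy
Euler class of $x$, and $d(\kappa_0,\kappa_1)$ is a difference class. It
refines the wall-crossing formulae of \cite{LL1}, \cite{OT1}.

The proof in \cite[section 4.2]{OT2} has several stages. The perturbation is
cut off outside a thin cylinder around the fixed point set, and an estimate
shows that this preserves the invariant. A second deformation compresses the
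radial coordinate into that cylinder, whose radius is then sent to zero. This
gives the first identity. The second is deduced by comparing the connecting
morphisms of two long exact sequences.

We know of no other proof of the full statement, but there is closely related
work. Bauer \cite[Theorem 4.5]{B} describes wall-crossing for $b_+=1$ through
the exact cohomotopy sequence relative to the fixed point set. Baraglia and
Konno \cite[section 5]{BK} give a short proof of the families wall-crossing
formula of Li and Liu \cite{LL2}. They attach a relative Thom class to each
chamber, compute the difference of two such classes, and push it to the base
after excising a tubular neighborhood of the fixed point set. Their results
are in cohomology and K-theory; see \cite{Ba} for a version with a finite
symmetry group.

\subsection{Summary of results}
Section \ref{defs} recalls the definitions which enter the statement. The
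proof is in section \ref{jumps}, and it rests on one observation. For a unit
vector $e$ in the complex summand consider
$$\mu(rRe,v)+s\kappa\ ,\qquad (r,s)\in[0,1]^2\ ,$$
where $R$ is large. The edge $s=1$ of the square defines the invariant, and
the edge $r=0$ defines the Euler class. On the two remaining edges $\kappa$
plays no role: for $s=0$ it does not occur, and for $r=1$ there are no zeros.
{\it Turning the first edge into the second about their common corner proves
the first identity. Restricting this homotopy to a path from $\kappa_0$ to
$\kappa_1$ proves the second.} There is no cut-off or limiting argument, and
no use of exactness, excision or Thom classes.

In this way we obtain:
\begin{enumerate}
\item the finite dimensional formulae
\cite[Proposition 4.12, Corollaries 4.13, 4.14]{OT2}, in section \ref{fin};
\item the theorem for Hilbert bundles \cite[Corollary 4.15]{OT2}, which is
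Theorem \ref{main} below. It holds over any compact base and without
differentiability assumptions.
\end{enumerate}
Numbers refer to the arXiv version of \cite{OT2}. We take definitions from
that article, but none of its results. To keep the note self-contained, the
appendix checks that the invariants are well defined. The comparison with the
virtual fundamental class and the product formula in \cite{OT2} are separate
results, which we do not treat.

Several ingredients are borrowed. Maps equivalent to the two ends of our
homotopy occur in \cite{OT2}; our contribution is the direct passage between
them. Using polar coordinates to turn the reducible locus into a boundary is a
familiar device in gauge theory \cite{OT1}, \cite{KM}, and the square can be
viewed as a homotopy theoretic form of the usual cobordism argument for
wall-crossing. Approximation by finite rank projections goes back to Leray and
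Schauder \cite{LS}, and was applied to the monopole map by Furuta \cite{Fu}.

\section{Cohomotopy groups and cohomotopy invariants}\label{defs}

The notions in this section are those of \cite{OT2}, in lighter notation.

\subsection{Conventions}
Let $B$ be a compact Hausdorff space. The group $S^1$ acts by scalars on
complex bundles, and trivially on $B$, on real vector spaces and on parameter
spaces. All maps and homotopies are continuous, equivariant and over $B$.
Quotients and smash products are taken fiberwise, and a space with no given
map to $B$ stands for the corresponding trivial bundle. We write $X_+$ for $X$
with a disjoint base section, and put $I:=[0,1]$, $\Sigma:=I/\partial I$. For
a vector bundle $\xi$ with a metric, $D_R(\xi)$ and $S_R(\xi)$ are the disk
and sphere bundles of radius $R$, and $S(\xi):=S_1(\xi)$. The fiberwise
one-point compactification $\xi^+$ is identified with $D_R(\xi)/S_R(\xi)$ by
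radial rescaling.

Let $X$ be compact, $A\subset X$ closed and invariant, and $g:X\to\xi^+$ a map
without zeros on $A$. Choose $\theta>0$ with $\|g\|\geq\theta$ on $A$.
Composing $g$ with the collapse $\xi^+\to D_\theta(\xi)/S_\theta(\xi)$ gives a
pointed map
$$[g]:X/A\longrightarrow\xi^+\ .$$
Its homotopy class is independent of $\theta$. By compactness, it does not
change under homotopies of $g$ without zeros on $A$.

\subsection{The groups $\alpha^*(x)$}
For pointed spaces $X$, $Y$ over $B$, let ${}_{S^1}\alpha^j_B(X,Y)$ be the
inductive limit over $n$, $m$ of the sets of pointed homotopy classes of maps
$$X\wedge(\C^n\oplus\R^m)^+\longrightarrow Y\wedge(\C^n\oplus\R^{m+j})^+\ .$$
As usual, concatenation in a suspension coordinate represents the sum in this
Abelian group, and reversing that coordinate changes the sign. For Hermitian
bundles $E$, $F$ and a compact space $T$ put
$$\alpha^j(T;E,F):={}_{S^1}\alpha^j_B\big((S(E)\times T)_+,F^+\big)\ .$$
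We omit $T$ when it is a point. The smash product makes $\alpha^*(T;E,F)$ a
module over the ring ${}_{S^1}\alpha^*_B(B_+,B_+)$.

The pairs $(E,F)$ with $[E]-[F]=x\in K(B)$ form a category. A morphism
$\tau:(E,F)\to(E',F')$ is given by splittings $E'\cong E\oplus E_1$,
$F'\cong F\oplus F_1$ and an isomorphism $a:E_1\to F_1$. The induced
homomorphism $\tau_*$ smashes a representative with $a^+$ and precomposes it
with the collapse $S(E')_+\to S(E)_+\wedge E_1^+$ onto a tubular neighborhood
of $S(E)$. One defines
$$\alpha^*(T;x):=\varinjlim_{(E,F)}\alpha^*(T;E,F)\ .$$
This limit exists because the category has a small skeleton and every small
diagram of Abelian groups has a colimit.

\subsection{The Euler class, the connecting morphism and the difference class}
\label{three}
Let $o\in\alpha^0(E,F)$ be the class of the zero map $S(E)\to F$. The class
$\tau_*o$ is represented by $[g]$, where $g:S(E')\to F'$ is the map
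$e+e_1\mapsto a(e_1)$ and $A=\emptyset$. Scaling $g$ to zero shows that
$\tau_*o=o$. The {\it Euler class} $\gamma(x)\in\alpha^0(x)$ is the common
image of the classes $-o$.

Let $H$ be an oriented Euclidean space of dimension $b\geq1$, identified with
$\R^b$ compatibly with the orientation. Fix $\epsilon>0$ and put
$S:=S_\epsilon(H)$. We write the points of $H^+=D_\epsilon(H)/S$ as $t\kappa$,
with $t\in I$ and $\kappa\in S$. The {\it connecting morphism}
$$\partial:\alpha^{b-1}(S;E,F)\longrightarrow\alpha^0(E,F)$$
of the cofiber sequence $S_+\to D_\epsilon(H)_+\to H^+$ is precomposition with
\begin{equation}\label{conn}
H^+\longrightarrow S_+\wedge\Sigma\ ,\qquad t\kappa\mapsto(\kappa,t)\ ,
\end{equation}
followed by desuspension by $H$. Both $\partial$ and the module structure
commute with $\tau_*$, since they involve different smash factors. So they
pass to the limit, and we get
$\partial_x:\alpha^{b-1}(S;x)\to\alpha^0(x)$.

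The {\it difference class}
$d(\kappa_0,\kappa_1)\in{}_{S^1}\alpha^{b-1}_B(B_+,B_+)$ of two maps
$\kappa_0,\kappa_1:B\to S$ is represented by
$$
\Delta:B_+\wedge\Sigma\longrightarrow H^+\ ,\qquad
\Delta(y,t):=\begin{cases}(1-2t)\,\kappa_0(y)&\text{for } t\leq\frac12\ ,\\
(2t-1)\,\kappa_1(y)&\text{for } t\geq\frac12\ .\end{cases}
$$

\subsection{The cylinder construction}\label{cyl}
Let $V$, $W$ be Euclidean spaces and $l:V\to W$ a linear embedding with
$W=H\oplus l(V)$. The cylinder $Z:=D_R(E)\times D_R(V)$ has a boundary
$\partial Z$, on which $\|e\|=R$ or $\|v\|=R$, and a {\it core}, on which
$e=0$. Let $g:Z\to(F\times W)^+$ be a map with no zeros on the boundary or on
the core. Then
$$(e,t,v)\mapsto[g(tRe,v)]\ ,\qquad (e,t,v)\in S(E)\times I\times D_R(V)\ ,$$
is a pointed map
$S(E)_+\wedge\Sigma\wedge V^+\to F^+\wedge H^+\wedge l(V)^+$. Identifying $V$
with $l(V)$, we obtain the {\it invariant} $\{g\}\in\alpha^{b-1}(E,F)$. A
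family of such maps parameterized by $T$ gives in the same way a class in
$\alpha^{b-1}(T;E,F)$.

\section{The invariant jump formulae}\label{jumps}

\subsection{The finite dimensional case}\label{fin}
With the notation of section \ref{cyl}, let $f:Z\to(F\times W)^+$ be a map
such that
\begin{description}
\item[F1] $\|f\|>\epsilon$ on $\partial Z$,
\item[F2] $f(0,v)=l(v)$ on the core.
\end{description}
The maps considered in \cite[Proposition 4.12]{OT2} have these properties on
any large cylinder. For $\kappa:B\to S$ put $f_\kappa:=f+\kappa$, where
$\infty+\kappa:=\infty$. This map has no zeros on $\partial Z$ by {\bf F1},
and none on the core by {\bf F2}. So $\{f_\kappa\}\in\alpha^{b-1}(E,F)$ is
defined. Likewise the universal perturbation
$\tilde f:=(f+\kappa)_{\kappa\in S}$ has a class
$\{\tilde f\}\in\alpha^{b-1}(S;E,F)$.

\begin{pr}\label{square} (The boundary of the universal perturbation)
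One has $\partial\{\tilde f\}=-o$.
\end{pr}

\begin{pf}
For $(r,s)\in I^2$ and $(e,\kappa,v)\in S(E)\times S\times D_R(V)$ put
$$\Phi_{(r,s)}(e,\kappa,v):=f(rRe,v)+s\kappa\ .$$
By {\bf F1} this is non-zero when $r=1$ or $\|v\|=R$. By {\bf F2} it is
non-zero when $(r,s)$ is the corner $q:=(0,1)$. Form $[\Phi]$, taking for $A$
the union of these three compact sets.

\begin{center}
\unitlength=1mm
\begin{picture}(80,42)(-25,-6)
\put(0,0){\line(0,1){30}}
\put(0,30){\line(1,0){30}}
\put(0,30){\line(2,-1){30}}
\put(0,30){\line(1,-1){30}}
\put(0,30){\line(1,-2){15}}
\linethickness{0.5mm}
\put(0,0){\line(1,0){30}}
\put(30,0){\line(0,1){30}}
\put(0,30){\circle*{1.5}}
\put(30,15){\circle*{1.5}}
\put(-4,30){$q$}
\put(32,14){$p$}
\put(4,32){\small $f(rRe,v)+\kappa$}
\put(-17,14){\small $l(v)+s\kappa$}
\put(32,23){\small no zeros}
\put(2,-5){\small independent of $\kappa$}
\end{picture}
\end{center}

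Let $p$ travel from $(1,1)$ down the right edge of the square, and then along
the bottom edge to $(0,0)$. Define
\begin{equation}\label{G}
G_p(e,t\kappa,v):=\big[\Phi_{(1-t)p+tq}(e,\kappa,v)\big]\ .
\end{equation}
For $t=0$ the right hand side does not depend on $\kappa$: it is the base
point if $p$ is on the right edge, and $s=0$ if $p$ is on the bottom edge. For
$t=1$, and for $\|v\|=R$, it is the base point. Hence \eqref{G} is a well
defined homotopy of pointed maps
$$G_p:S(E)_+\wedge H^+\wedge V^+\longrightarrow(F\times W)^+\ .$$
Its ends are
$$
G_{(1,1)}(e,t\kappa,v)=\big[f((1-t)Re,v)+\kappa\big]\ ,\qquad
G_{(0,0)}(e,t\kappa,v)=\big[t\kappa+l(v)\big]\ .
$$
The first is the representative of $\{\tilde f\}$ with $t$ reversed,
precomposed with \eqref{conn}. So it represents $-\partial\{\tilde f\}$. The
second is, up to rescaling, the smash product of the zero map $S(E)\to F$ with
$\id_{H^+}$ and $l^+$. So it represents $o$.
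\end{pf}

\begin{co}\label{jump} (The jump formula)
For any two maps $\kappa_0,\kappa_1:B\to S$ one has
$$\{f_{\kappa_0}\}-\{f_{\kappa_1}\}=d(\kappa_0,\kappa_1)\cdot o\ .$$
\end{co}

\begin{pf}
Substitute $\Delta(y,t)$ for the $H^+$-variable of $G_p$. For $p=(0,0)$ the
result represents $d(\kappa_0,\kappa_1)\cdot o$. For $p=(1,1)$ it is
$$
\big[f_{\kappa_0}(2tRe,v)\big]\ \text{ for }t\leq\tfrac12\ ,\qquad
\big[f_{\kappa_1}((2-2t)Re,v)\big]\ \text{ for }t\geq\tfrac12\ .
$$
This is the representative of $\{f_{\kappa_0}\}$ concatenated with the reverse
of the representative of $\{f_{\kappa_1}\}$.
\end{pf}

\begin{co}\label{wall} (Wall-crossing)
Let $H=\R$, $\kappa_0=-\epsilon$ and $\kappa_1=\epsilon$. Then
$\{f_{\kappa_0}\}-\{f_{\kappa_1}\}=o$.
\end{co}

\begin{pf}
Here $\Delta(y,t)=(2t-1)\epsilon$, so $d(\kappa_0,\kappa_1)=1$.
\end{pf}

\noindent{\bf Example:} The sign can be checked on the map $f(e)=|e|^2$, where
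$B$ is a point, $E=\C$, $F=0$, $V=0$, $H=\R$ and $\epsilon<R=1$. The map
$f+\epsilon$ has no zeros, so its class is $0$. The map $f-\epsilon$ gives the
path $t\mapsto t^2-\epsilon$, which crosses zero once, upwards. So its class
is $o$.

\subsection{Maps between Hilbert bundles}\label{hilbert}
Let $\cE$, $\cF$ be complex Hilbert bundles over $B$, and let
$\delta:\cE\to\cF$ be a continuous family of complex Fredholm operators with
index $x\in K(B)$. Let $l:\cV\to\cW$ be an isometric linear embedding of real
Hilbert spaces with $l(\cV)^\bot=H$, and put $L:=(\delta,l)$. We consider maps
$$\mu=L+k:\cE\times\cV\longrightarrow\cF\times\cW$$
with the following properties:
\begin{description}
\item[P1] There are $c,C>0$ such that $\|\mu(e,v)\|>c$ whenever
$\|(e,v)\|\geq C$.
\item[P2] $\mu(0,v)=l(v)$ in every fiber.
\item[P3] $k$ maps every disk bundle to a relatively compact set.
\end{description}
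These are the hypotheses of \cite[Corollary 4.15]{OT2}, except that there $B$
is a manifold, $\mu$ is fiberwise differentiable, and $L$ is its derivative
along the zero section. Fix $0<\epsilon<c$, and put $\mu_\kappa:=\mu+\kappa$
and $\tilde\mu:=(\mu+\kappa)_{\kappa\in S}$.

The invariants of these maps are defined by finite dimensional approximation.
Fix $R\geq C$, and let $K$ be the closure of $k(D_R(\cE)\times D_R(\cV))$,
which is compact. Let $F\subset\cF$ be a subbundle of finite rank,
$W\subset\cW$ a finite dimensional subspace, and $P$ the fiberwise orthogonal
projection onto $F\times W$. We call the pair $(F,W)$ {\it good} if
\begin{description}
\item[G1] $H\subset W$, and $F_y+\im(\delta_y)=\cF_y$ for all $y\in B$,
\item[G2] $\|z-Pz\|<c-\epsilon$ for all $z\in K$.
\end{description}
Good pairs exist (Lemma \ref{exist}). By {\bf G1}, $E:=\delta^{-1}(F)$ is a
vector bundle with $[E]-[F]=x$, and $V:=l^{-1}(W)$ satisfies $W=H\oplus l(V)$.
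Put
$$f:=P\mu=L+Pk:\ Z=D_R(E)\times D_R(V)\longrightarrow F\times W\ .$$
By {\bf G2} we have $\|f-\mu\|<c-\epsilon$ on $Z$, so {\bf P1} implies
{\bf F1}. Clearly {\bf P2} implies {\bf F2}. Moreover
$P\mu_\kappa=f_\kappa$, because $H\subset W$. The invariants
$$\{\mu_\kappa\}\in\alpha^{b-1}(x)\ ,\qquad\{\tilde\mu\}\in\alpha^{b-1}(S;x)$$
are the images of $\{f_\kappa\}$ and $\{\tilde f\}$. They do not depend on the
choices (Proposition \ref{indep}).

\begin{re}
These are the invariants of \cite{OT2}. The map $\mu_\kappa$ satisfies
{\bf P1} with constants $C$ and $c'$, for any $0<c'\leq c-\epsilon$. The
construction in \cite[section 3.5]{OT2} uses pairs which satisfy {\bf G1} and,
for $R=C$, satisfy {\bf G2} with the smaller bound $c'/4$. Such pairs are
good. In place of $P$ it uses the retraction $\rho$ of Bauer and Furuta
\cite{BF}. By definition, $\rho$ sends the open $c'$-disk of
$(F\times W)^\bot$ to $0$, and its fiber over a non-zero $w\in F\times W$ is a
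spherical cap whose points project to positive multiples of $w$. Thus
$\rho(z)$ is a positive multiple of $Pz$ whenever $\|z-Pz\|<c'$, in particular
for $z\in\mu_\kappa(Z)$. The straight line homotopy from $\rho\mu_\kappa$ to
$P\mu_\kappa$ therefore has a constant zero set in $Z$, and the two maps have
the same class. The same applies to $\tilde\mu$.
\end{re}

\begin{thry}\label{main} (Okonek-Teleman)
Let $\mu$ satisfy {\bf P1}, {\bf P2}, {\bf P3}, and let $x=\ind(\delta)$.
\begin{enumerate}
\item $\partial_x\{\tilde\mu\}=\gamma(x)$.
\item For any two maps $\kappa_0,\kappa_1:B\to S$ one has
$$\{\mu_{\kappa_1}\}-\{\mu_{\kappa_0}\}=d(\kappa_0,\kappa_1)\cdot\gamma(x)\ .$$
\item If $b=1$ and $S=\{\kappa_0,\kappa_1\}$, where $\kappa_1$ is positive for
the orientation of $H$, then
$\{\mu_{\kappa_1}\}-\{\mu_{\kappa_0}\}=\gamma(x)$.
\end{enumerate}
\end{thry}

\begin{pf}
Choose a good pair. Proposition \ref{square} and Corollaries \ref{jump},
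\ref{wall}, applied to $f=P\mu$, are identities in $\alpha^*(E,F)$. The
canonical map to $\alpha^*(x)$ sends $-o$ to $\gamma(x)$, and it respects
$\partial$ and the module structure (section \ref{three}). So it takes these
identities to (1), (2) and (3).
\end{pf}

\section{Appendix}

The proof above works for each good pair separately. Here we check that good
pairs exist, and that they all give the same invariants. The arguments are of
the standard Leray-Schauder type; compare \cite[section 2]{BF} and
\cite[sections 3.5, 3.6]{OT2}.

\subsection{Existence of finite dimensional approximations}

\begin{lm}\label{exist}
For every compact set $K'\subset\cF\times\cW$ and every $\eta>0$ there is a
pair $(F,W)$ satisfying {\bf G1} with $\|z-Pz\|<\eta$ on $K'$.
\end{lm}

\begin{pf}
Where $\cF$ has finite rank we take $F=\cF$. A Hilbert bundle of infinite rank
over a compact space is trivial by Kuiper's theorem (\cite{K}; see \cite{I}
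for non-separable fibers), so assume $\cF=B\times\cF_0$. Cover the image of
$K'$ in $\cF_0\times\cW$ by finitely many open $\eta$-balls, with centers
$(u_i,w_i)$. A finite dimensional complement of $\im(\delta_y)$ also spans the
cokernels at all points near $y$. So the sum $U$ of finitely many such
complements spans all the cokernels. Let $F$ be the constant bundle spanned by
$U$ and the $u_i$, and let $W$ be spanned by $H$ and the $w_i$.
\end{pf}

\subsection{Independence of the choices}

\begin{pr}\label{indep}
The classes $\{\mu_\kappa\}$ and $\{\tilde\mu\}$ depend neither on the good
pair nor on $R$.
\end{pr}

\begin{pf}
We treat $\mu_\kappa$. For $\tilde\mu$ one regards $\kappa\in S$ as a
parameter in the same formulae. Let $(F,W)$, $(F',W')$ be good pairs. Objects
belonging to the second pair carry a prime.

\smallskip\noindent{\it Step 1.} Suppose $F\subset F'$ and $W\subset W'$.
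Split orthogonally $E'=E\oplus E_1$, $F'=F\oplus F_1$ and $V'=V\oplus V_1$. By
{\bf G1} the map $a:=(1-P)\delta:E_1\to F_1$ is an isomorphism, so we have a
morphism $\tau:(E,F)\to(E',F')$. We claim that
$\{f'_\kappa\}=\tau_*\{f_\kappa\}$. Consider on $Z'$ the maps
$$
f'=L+P'k\ ,\qquad g:=L+Pk\ ,\qquad
h(e+e_1,v+v_1):=f(e,v)+a(e_1)+l(v_1)\ .
$$
All three equal $l$ on the core. The segment from $f'$ to $g$ stays at
distance less than $c-\epsilon$ from $\mu$. On the segment from $g$ to $h$,
the component orthogonal to $F\times W$ is always $a(e_1)+l(v_1)$. It vanishes
only on $Z$, where $g=h=f$. So, after adding $\kappa$, neither segment has
zeros on $\partial Z'$ or on the core. Hence $\{f'_\kappa\}=\{h+\kappa\}$.

For $e+e_1\in S(E')$ put $\hat e:=e/\max(\|e\|,\frac12)$. The classes
$\{h+\kappa\}$ and $\tau_*\{f_\kappa\}$ are represented respectively by
$$
\big[f_\kappa(tRe,v)+tR\,a(e_1)+l(v_1)\big]\quad\text{and}\quad
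\big[f_\kappa(tR\hat e,v)+a(e_1)+l(v_1)\big]\ .
$$
For the second, note that with a small collapsing radius it equals the base
point outside a thin tubular neighborhood of $S(E)$, in which
$\hat e=e/\|e\|$. Join the two expressions in brackets by a segment. For $t=0$
there are no zeros, since the $H$-component is $\kappa$. For $t>0$ a zero
requires $e_1=0$ and $v_1=0$, and there the two expressions agree. So the zero
set is constant along the segment, which proves the claim.

\smallskip\noindent{\it Step 2.} In general, apply Lemma \ref{exist} to the
union of $K$ with the unit disk bundles of $F$ and $F'$. For small $\eta$ this
gives a good pair $(F'',W'')$, and we may enlarge $W''$ so that it contains
$W+W'$. The subbundles
$$F^t:=\big((1-t)\,\id+tP''\big)(F)\ ,\qquad t\in I\ ,$$
join $F$ to a subbundle of $F''$. As $\eta\to0$, their orthogonal projections
tend in norm to that of $F$, uniformly on $B\times I$. Conditions {\bf G1} and
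{\bf G2} are open with respect to the projection, because $B$ and $K$ are
compact. So all the pairs $(F^t,W)$ are good when $\eta$ is small.

Hermitian bundles over $B\times I$ are pulled back from $B$. By homotopy
invariance, the classes for $t=0$ and $t=1$ therefore correspond under an
isomorphism of presentations of $x$. Together with Step 1, this shows that
$(F,W)$ and $(F'',W'')$ give the same element of $\alpha^{b-1}(x)$. The same
holds for $(F',W')$.

\smallskip\noindent{\it Step 3.} A pair which is good for $R$ is good for
every radius in $[C,R]$, and varying the radius gives a homotopy of
representatives.
\end{pf}

\begin{thebibliography}{OT2}

\bibitem[Ba]{Ba} D. Baraglia: {\it Equivariant Seiberg-Witten theory},
arXiv:2406.00642.

\bibitem[BK]{BK} D. Baraglia, H. Konno: {\it On the Bauer-Furuta and
Seiberg-Witten invariants of families of 4-manifolds}, J. Topol. 15 (2022),
505--586; arXiv:1903.01649.

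\bibitem[B]{B} S. Bauer: {\it Refined Seiberg-Witten invariants}, in:
Different faces of geometry, Kluwer/Plenum (2004), 1--46; arXiv:math/0312523.

\bibitem[BF]{BF} S. Bauer, M. Furuta: {\it A stable cohomotopy refinement of
Seiberg-Witten invariants: I}, Invent. Math. 155 (2004), 1--19.

\bibitem[Fu]{Fu} M. Furuta: {\it Monopole equation and the 11/8-conjecture},
Math. Res. Lett. 8 (2001), 279--291.

\bibitem[I]{I} L. Illusie: {\it Contractibilit\'e du groupe lin\'eaire des
espaces de Hilbert de dimension infinie}, S\'eminaire Bourbaki 1964/65,
expos\'e 284.

\bibitem[KM]{KM} P. Kronheimer, T. Mrowka: {\it Monopoles and
three-manifolds}, Cambridge University Press (2007).

\bibitem[K]{K} N. Kuiper: {\it The homotopy type of the unitary group of
Hilbert space}, Topology 3 (1965), 19--30.

\bibitem[LS]{LS} J. Leray, J. Schauder: {\it Topologie et \'equations
fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

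\bibitem[LL1]{LL1} T.-J. Li, A.-K. Liu: {\it General wall crossing formula},
Math. Res. Lett. 2 (1995), 797--810.

\bibitem[LL2]{LL2} T.-J. Li, A.-K. Liu: {\it Family Seiberg-Witten invariants
and wall crossing formulas}, Comm. Anal. Geom. 9 (2001), 777--823;
arXiv:math/0107211.

\bibitem[OT1]{OT1} Ch. Okonek, A. Teleman: {\it Seiberg-Witten invariants for
manifolds with $b_+=1$, and the universal wall crossing formula}, Internat. J.
Math. 7 (1996), 811--832; arXiv:alg-geom/9603003.

\bibitem[OT2]{OT2} Ch. Okonek, A. Teleman: {\it Cohomotopy invariants and the
universal cohomotopy invariant jump formula}, J. Math. Sci. Univ. Tokyo 15
(2008), 325--409; arXiv:0704.2615.

\end{thebibliography}

\end{document}
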